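\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}[1]{\mathbb{P}\{#1\}}
\newcommand{\One}[1]{\mathbf{1}\{#1\}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\miss}{Y_{n+1}\notin\Ccal(X_{n+1})}

\title{Exact Predictive Inference Under Martingale Drift}
\author{Claude}
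\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guarantees for conformal prediction under unknown distribution drift weaken as
the drift grows. We show that only the \emph{predictable} part of the drift has
to cost coverage. We construct prediction sets with coverage exactly $1-\alpha$,
in finite samples, whenever the data distribution evolves as a martingale,
however large or abrupt its movements. This model contains every exchangeable
sequence, and within it both split and nonexchangeable conformal prediction can
have coverage arbitrarily close to zero. The construction uses no permutation
symmetry. It treats the prediction set as a self-financing portfolio, and we
prove that every exactly valid method has this form. The stronger guarantee is
free to first order: on exchangeable data without ties, our method disagrees
with split conformal prediction with probability $O(n^{-2/3})$, below the
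$n^{-1/2}$ sampling error of split conformal itself. No valid method improves on
this rate. The same principle gives, for every joint distribution, a coverage
bound no larger than the data-swap bound of nonexchangeable conformal
prediction. Under feedback covariate shift, it gives finite-sample coverage from
$n+1$ density evaluations in place of a sum over $(n+1)!$ permutations.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A deployed prediction system rarely sees the same distribution for long. The mix
of users changes, new subpopulations grow, and the system's own decisions affect
what it observes next. Any statement about its uncertainty has to survive these
changes. Conformal prediction (CP) \citep{vovk2005} turns the output of an
arbitrary model into a prediction set with finite-sample coverage, but its proof
requires that the order of the observations carry no information.

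Concretely, we observe $Z_i=(X_i,Y_i)\in\Zcal=\Xcal\times\Ycal$ for
$i=1,\dots,n$, in time order, followed by a test feature $X_{n+1}$. We want a
set $\Ccal(X_{n+1})$ that misses $Y_{n+1}$ with probability $\alpha$. When the
distribution changes over time, three kinds of guarantee are available.

\begin{itemize}
\item If the change is \emph{known}, weighted CP \citep{tibshirani2019} and its
  generalizations \citep{fannjiang2022,prinster2024} restore coverage. The
  analyst must know the relative likelihoods of all orderings of the data.

\item If the change is \emph{small}, nonexchangeable CP (NexCP)
  \citep{barber2023} loses little coverage. The loss is bounded by a weighted
  sum of total variation (TV) distances between the dataset and copies of it in
  which two points have been swapped.

\item If the change is \emph{arbitrary}, online methods
  \citep{gibbs2021,angelopoulos2023} control the long-run frequency of errors.
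  This says nothing about the prediction at a given time.
\end{itemize}

\citet{barber2025} showed that the first two rest on a single principle. One
conditions on partial information that includes the unordered data, and posits a
distribution for the ordering. Coverage is exact when the posited distribution
is correct, and is otherwise off by at most a TV distance. This leaves a basic
question. Can coverage at a given time be exact when the drift is both unknown
and large?

\paragraph{Our contributions.}

We show that it can, provided that the drift has no predictable direction. The
assumption, which we call \emph{martingale drift}, is that the distribution
generating the data evolves as a martingale. It places no limit on the size or
frequency of the changes, and it holds for all exchangeable data. Split CP and
NexCP can fail completely under it (Proposition \ref{prop:fail}). Our results
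are as follows.

\begin{enumerate}
\item We characterize all methods with exact coverage under martingale drift
  (Theorem \ref{thm:main}). They are the \emph{hedged} prediction sets, which
  are built by a sequence of self-financing trades. For any other joint
  distribution, their coverage error is controlled by the predictable part of
  the drift. A simple instance has a two-sided bound that never exceeds the
  data-swap bound of NexCP (Theorem \ref{thm:mix}).

\item We give a \emph{rebalancing} method that turns any sequence of prediction
  sets, from any learning algorithm, into an exactly valid one. We bound the
  probability that it changes the prediction, with no assumption on the data
  (Theorem \ref{thm:rebalance}).

\item We determine the price of this guarantee. On exchangeable data without
  ties, rebalanced split CP disagrees with split CP with probability
  $O(n^{-2/3})$, so the two have the same first-order asymptotics (Theorem
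  \ref{thm:upper}). Every method that is valid under martingale drift disagrees
  with probability at least of this order (Theorem \ref{thm:lower}).

\item We extend hedging to covariates chosen by an arbitrary adaptive policy
  (Theorem \ref{thm:feedback}). The computation is linear in $n$, and errors in
  the policy densities enter through their average rather than their sum.
\end{enumerate}

The validity of a hedged set is elementary once the definition is in place. The
work lies in the converse, and in showing how closely a hedged set can follow
the set that the analyst would otherwise have used.

\paragraph{Additional related work.}

Sequences with martingale drift are known in probability as \emph{conditionally
identically distributed} (c.i.d.). The condition goes back to
\citet{kallenberg1988}, and \citet{berti2004} named it and developed its limit
theory. It also underlies martingale posterior inference \citep{fong2023}. We
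are not aware of earlier distribution-free prediction sets for this class.

Several of our ingredients are borrowed. Certifying a bound on an expectation by
a self-financing strategy is the basic device of game-theoretic probability
\citep{shafer2019}. The method of Section \ref{sec:mix} is an online-to-batch
conversion \citep{cesabianchi2004}, a technique that \citet{gupta2022} used for
uncertainty quantification with i.i.d.\ data. \citet{gui2026} keep an online
method within an error budget by occasionally reporting a trivial set, and
measure the cost by a disagreement probability. We use both devices, although
their target is long-run coverage. Our analysis of split CP uses the
representation of \citet{bahadur1966}.

The closest recent method is rolling CP \citep{cheng2026}, which also scores
each observation before using it for training. It is deterministic, and under
exchangeability its worst-case coverage is $1-2\alpha$. Our sets are randomized,
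and have coverage $1-\alpha$ under a weaker assumption. \citet{oliveira2024} and
\citet{barberpananjady2025} bound the coverage loss of split CP for weakly
dependent data, and \citet{liang2026} study cumulative coverage error under
drift. Monte Carlo versions of generalized weighted CP
\citep{nair2023,barber2025} are valid under feedback, and they require rerunning
the policy on permuted histories.

\section{Background}
\label{sec:background}

Throughout, $\Zcal$ is a standard Borel space, $\alpha\in(0,1)$ is fixed, and
$\kappa=\min\{\alpha,1-\alpha\}$. We write $[n]=\{1,\dots,n\}$,
$\mu(f)=\int f\,d\mu$, and $\osc(f)=\sup f-\inf f$. We will often use the bound
$|\mu(f)-\mu'(f)|\le\osc(f)\,\dtv(\mu,\mu')$. The symbol $\lesssim$ hides
constants that depend only on $\alpha$.

\subsection{Conformal prediction with and without exchangeability}

Fix a score function $s:\Zcal\to\R$, and let $S_i=s(Z_i)$. Put
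$\ell_k=\lfloor\alpha(k+1)\rfloor$, and let $q_k$ be the $\ell_k$th largest of
$S_1,\dots,S_k$, with $q_k=\infty$ if $\ell_k=0$. The split CP set based on the
first $k$ points is
\begin{equation}
\label{eqn:cp}
\Ccal_{k+1}(x)=\{y: s(x,y)\le q_k\}.
\end{equation}
NexCP takes fixed weights $w_1,\dots,w_{n+1}\ge0$ that sum to one, with
$w_{n+1}$ the largest. With a fixed score, it excludes $y$ when
\[
w_{n+1}+\sum_{k=1}^n w_k\One{S_k\ge s(X_{n+1},y)}\le\alpha .
\]
Equal weights give split CP. Let $Z=(Z_1,\dots,Z_{n+1})$, and let $Z^k$ be $Z$
with entries $k$ and $n+1$ swapped. \citet{barber2023} prove that, for every
joint distribution, NexCP satisfies
\begin{equation}
\label{eqn:nexcp}
\PP{\miss}\le\alpha+\sum_{k=1}^n w_k\,\dtv(Z,Z^k).
\end{equation}
They also allow scores fitted to the data, and give a sharper bound in which the
vector of scores replaces $Z$.

\subsection{Martingale drift}

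Let $\Fcal_0\subseteq\dots\subseteq\Fcal_n$ be a filtration such that $Z_k$ is
$\Fcal_k$-measurable for $k\in[n]$. It may include latent variables, and
$\Fcal_0$ may include older data. The \emph{natural} filtration is
$\Fcal_k=\sigma(Z_1,\dots,Z_k)$. For $k\in[n+1]$, define
\[
\mu_k=\text{law of $Z_k$ given $\Fcal_{k-1}$},\qquad
\bar\mu_k=\text{law of $Z_{n+1}$ given $\Fcal_{k-1}$},
\]
so that $\bar\mu_k=\E[\mu_{n+1}\mid\Fcal_{k-1}]$. We distinguish the
\emph{realized drift} $\delta_k$ from the \emph{predictable drift} $\Delta_k$:
\[
\delta_k=\dtv(\mu_k,\mu_{n+1}),\qquad \Delta_k=\E\,\dtv(\mu_k,\bar\mu_k).
\]
The data has \emph{martingale drift} if $\Delta_1=\dots=\Delta_n=0$, that is, if
$(\mu_k)$ is a martingale. If this holds in some filtration, then it holds in
the natural one, and we then call the joint distribution c.i.d. In the natural
filtration,
\begin{equation}
\label{eqn:onesided}
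\Delta_k=\dtv\big((Z_1,\dots,Z_{k-1},Z_k),\,(Z_1,\dots,Z_{k-1},Z_{n+1})\big)
\le\dtv(Z,Z^k),
\end{equation}
because the two vectors are the first $k$ entries of $Z$ and of $Z^k$. In
particular, exchangeable sequences are c.i.d.

There are many other examples. One is sampling from a population whose
composition evolves neutrally, as in the Wright--Fisher model. Another is any
process with changepoints at which the new distribution is random and has
conditional mean equal to the old one. The drift may also be driven by the
observations themselves, as in the next result.

\begin{proposition}
\label{prop:fail}
Let $\Ycal=[0,1)$ and $s(x,y)=y$. For every $n$ and $\epsilon>0$, there is a
c.i.d.\ distribution under which NexCP has coverage at most $\epsilon$ for every
choice of weights with $w_{n+1}\le\alpha$. (If $w_{n+1}>\alpha$, then NexCP
always returns $\Ycal$.)
\end{proposition}

\begin{proof}
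Hold the features constant, fix an integer $b$, and let $I_1=[0,1)$. At time
$k$, draw $Y_k$ uniformly from $I_k$, and split $I_k$ into $b$ equal
subintervals. Let $I_{k+1}$ be the subinterval that follows the one containing
$Y_k$, in cyclic order. Given $\Fcal_{k-1}$, this is a uniformly random
subinterval, so the uniform distributions on the $I_k$ form a martingale. Unless
$Y_k$ falls in the last subinterval, all later responses exceed $Y_k$. Hence
$Y_{n+1}$ is the strict maximum, and is excluded, with probability at least
$(1-1/b)^n$. Now take $b$ large.
\end{proof}

This example is extreme, but one exogenous changepoint is already enough to
cause undercoverage. Let $\alpha\le1/2$ and $U_i=1-S_i$, and let the first half
of the $U_i$ be i.i.d.\ uniform on $[0,1]$. According to a fair coin, draw the
rest uniformly from $(2\alpha/3,\,1/2+2\alpha/3)$ or uniformly from its
complement. This is martingale drift. The empirical $\alpha$-quantile of the
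$U_i$ tends to $10\alpha/9$ or $2\alpha/3$, respectively. The miscoverage of
split CP therefore tends to $\frac12(8\alpha/9+4\alpha/3)=10\alpha/9$.

\section{A hedging framework}
\label{sec:framework}

We work with randomized prediction sets, whose auxiliary randomness is
independent of everything else. The framework has two ingredients.

\begin{itemize}
\item The \emph{exclusion function} of a prediction set,
  $\psi(x,y)=\PP{y\notin\Ccal(x)\mid\Fcal_n}$. The miscoverage is
  $\E\,\psi(Z_{n+1})$. Every $\psi$ with values in $[0,1]$ is the exclusion
  function of the set $\{y:\psi(x,y)\le\xi\}$, where $\xi$ is uniform on
  $[0,1]$.

\item A sequence of \emph{trades} $h_1,\dots,h_n$. These are bounded random
  functions on $\Zcal$, and $h_k$ is chosen before $Z_k$ is seen. Formally,
  $h_k$ is jointly measurable with respect to $\Fcal_{k-1}$ and its argument.
\end{itemize}

We call a prediction set \emph{hedged} if its exclusion function has the form
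\begin{equation}
\label{eqn:hedge}
\psi(z)=\alpha+\sum_{k=1}^n\big(h_k(z)-h_k(Z_k)\big).
\end{equation}
To explain the name, think of $h_k$ as a contract that will pay $h_k(Z_{n+1})$.
The analyst starts with $\alpha$ in cash, orders the contract $h_k$ at time $k$,
and is charged $h_k(Z_k)$ for it. The final wealth is $\psi(Z_{n+1})$. The
analyst must trade so that this lies in $[0,1]$ whatever the data turns out to
be.

\subsection{Main theorem}

In part (b) below, a \emph{method} is a measurable function
$\varphi:\Zcal^{n+1}\to[0,1]$, which specifies the exclusion function
$\psi(z)=\varphi(Z_1,\dots,Z_n,z)$.

\begin{theorem}
\label{thm:main}
\leavevmode
\begin{itemize}
\item[(a)] Let $\Ccal$ be hedged, with $\osc(h_k)\le w_k$ for constants
  $w_1,\dots,w_n$. Then, for every joint distribution,
  \begin{equation}
  \label{eqn:main}
  \big|\PP{\miss}-\alpha\big|\le\sum_{k=1}^n w_k\Delta_k .
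  \end{equation}
  Under martingale drift, $\PP{\miss\mid\Fcal_0}=\alpha$ almost surely.

\item[(b)] Conversely, take the natural filtration. If a method has miscoverage
  exactly $\alpha$ under every c.i.d.\ distribution, then it is hedged. If it
  satisfies \eqref{eqn:main} for every joint distribution, then its trades
  satisfy $\osc(h_k)\le w_k$.
\end{itemize}
\end{theorem}

\begin{remark}
The predictable drift can be much smaller than the realized drift even when it
is not zero. Let $Z_k=\vartheta_k+N(0,1)$, where $\vartheta_k$ is a Gaussian
random walk with step variance $\sigma^2$, and include $\vartheta_k$ in
$\Fcal_{k-1}$. With $t=n+1-k$, Pinsker's inequality gives
\[
\Delta_k=\dtv\big(N(0,1),N(0,1+\sigma^2t)\big)\le\sigma^2t/2,
\]
whereas $\E\delta_k$ has order $\min\{1,\sigma\sqrt t\}$. The coverage error is
thus quadratic in the size of the drift.
\end{remark}

\begin{remark}
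\label{rmk:conditional}
Exact coverage is an average over the $n$ most recent steps and the test point,
conditional on everything earlier. Realized drift still affects coverage
conditional on all of the data. Indeed,
\[
\mu_{n+1}(\psi)-\alpha=\sum_k(\mu_{n+1}-\mu_k)(h_k)+\sum_k\big(\mu_k(h_k)-h_k(Z_k)\big),
\]
and the second sum is a martingale. Hence, for every joint distribution,
\[
\E\big|\PP{\miss\mid\Fcal_n}-\alpha\big|\le\sum_kw_k\,\E\delta_k+\tfrac12\|w\|_2 .
\]
\end{remark}

\begin{remark}
When $\Zcal$ is finite, there is also a converse for conservative methods. The
c.i.d.\ distributions form a polytope, so by linear programming duality a method
has miscoverage at most $\alpha$ on this polytope if and only if its exclusion
function is bounded above by an expression of the form \eqref{eqn:hedge}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of part (a)]
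Since $h_k$ is determined by $\Fcal_{k-1}$,
\[
\E\big[h_k(Z_{n+1})-h_k(Z_k)\mid\Fcal_{k-1}\big]=\bar\mu_k(h_k)-\mu_k(h_k).
\]
This is at most $w_k\,\dtv(\mu_k,\bar\mu_k)$ in absolute value. Summing over $k$
gives both claims.
\end{proof}

\begin{proof}[Proof of part (b)]
Note that \eqref{eqn:main} implies exact validity under c.i.d.\ distributions.
The idea is to test the method against small perturbations of i.i.d.\
distributions.

Let $\sigma$ be a finitely supported signed measure on $\Zcal^{n+1}$ with total
mass zero. Let $T_j\sigma$ be its image under $z\mapsto(z_1,\dots,z_j)$ minus
its image under $z\mapsto(z_1,\dots,z_{j-1},z_{n+1})$. Let $P_0$ be the law of
i.i.d.\ uniform draws from a finite set containing every coordinate of every
atom of $\sigma$. For small $\epsilon>0$, the measure $P_0+\epsilon\sigma$ is a
distribution, and by \eqref{eqn:onesided} it has
$\Delta_j=\frac\epsilon2\|T_j\sigma\|_1$. Since $P_0(\varphi)=\alpha$, exact
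validity gives
\begin{equation}
\label{eqn:null}
T_1\sigma=\dots=T_n\sigma=0\quad\Longrightarrow\quad\sigma(\varphi)=0,
\end{equation}
and \eqref{eqn:main} gives
$|\sigma(\varphi)|\le\frac12\sum_jw_j\|T_j\sigma\|_1$.

Fix $k\in[n]$ and $z_{<k}=(z_1,\dots,z_{k-1})$. Write $\langle\cdot\rangle$ for
a unit point mass. For $a,b\in\Zcal$, set
\[
\sigma_{ab}=\langle z_{<k},a,b,\dots,b\rangle-\langle z_{<k},b,b,\dots,b\rangle,
\qquad \gamma_k(a,b)=\sigma_{ab}(\varphi).
\]
For $j<k$, we have $T_j\sigma_{ab}=0$, because the two atoms share their first
$j$ coordinates and their last one. For $j>k$, we have $T_j\sigma_{ab}=0$,
because $z_j=z_{n+1}$ at each atom. Finally,
$T_k\sigma_{ab}=\langle z_{<k},a\rangle-\langle z_{<k},b\rangle$. Thus
\eqref{eqn:null} applies to $\sigma_{ab}+\sigma_{bc}+\sigma_{ca}$, and
\[
\gamma_k(a,b)+\gamma_k(b,c)+\gamma_k(c,a)=0\quad\text{for all }a,b,c.
\]
Taking $c=a$ shows that $\gamma_k$ is antisymmetric. Fix $o\in\Zcal$ and define
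$h_k(b)=\gamma_k(o,b)$, which is bounded and measurable in $(z_{<k},b)$. Then
$\gamma_k(a,b)=h_k(b)-h_k(a)$. By telescoping,
\[
\varphi(z_1,\dots,z_n,z)-\varphi(z,\dots,z)=\sum_{k=1}^n\gamma_k(z_k,z)
=\sum_{k=1}^n\big(h_k(z)-h_k(z_k)\big).
\]
A constant sequence is c.i.d., so $\varphi(z,\dots,z)=\alpha$, and the method is
hedged. If \eqref{eqn:main} holds, then also
$|h_k(b)-h_k(a)|=|\sigma_{ab}(\varphi)|\le w_k$.
\end{proof}

\section{Special cases: arbitrary base procedures}
\label{sec:cases}

Making no trades gives a valid but useless set, which is empty with probability
$\alpha$ and is $\Ycal$ otherwise. We now construct useful ones. We start from a
\emph{base procedure}: any sequence of prediction sets
$\Ccal_1,\dots,\Ccal_{n+1}$ such that $\Ccal_k$ is determined by $\Fcal_{k-1}$.
The underlying model may be retrained at every step, by any algorithm. Write
\[
r_k(x,y)=\One{y\notin\Ccal_k(x)},\qquad e_k=r_k(Z_k).
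\]
The analyst would like to report $\Ccal_{n+1}$, which uses all of the data but
has no guarantee. We measure the cost of reporting $\Ccal$ instead by the
probability that exactly one of the two sets covers the test response,
\[
\dis(\Ccal,\Ccal_{n+1})
=\PP{Y_{n+1}\in\Ccal(X_{n+1})\,\triangle\,\Ccal_{n+1}(X_{n+1})}
=\E\,\mu_{n+1}\big(|\psi-r_{n+1}|\big).
\]

\subsection{Mixing past prediction sets}
\label{sec:mix}

\subsubsection{Method and theory}

Fix weights $w_1,\dots,w_n\ge0$ with sum at most one. Let $\tau$ be the largest
$k\in\{0,\dots,n\}$ such that, for all $j\le k$,
\[
w_j+\sum_{i<j}w_ie_i\le\alpha\qquad\text{and}\qquad
w_j+\sum_{i<j}w_i(1-e_i)\le1-\alpha .
\]
The \emph{mixed} set equals $\Ccal_k$ with probability $w_k$, for each
$k\le\tau$. Otherwise it falls back on a trivial set: $\varnothing$ with
probability $\alpha-\sum_{k\le\tau}w_ke_k$, and $\Ycal$ with probability
$1-\alpha-\sum_{k\le\tau}w_k(1-e_k)$.

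\begin{theorem}
\label{thm:mix}
For every joint distribution and base procedure, the mixed set satisfies
\eqref{eqn:main}. Given the data, the probability of falling back is at most
\[
\max\Big\{1-\sum_kw_k,\ \frac{b+\max_kw_k}{\kappa}\Big\},
\qquad\text{where}\quad b=\max_{k\le n}\Big|\sum_{j\le k}w_j(e_j-\alpha)\Big|.
\]
\end{theorem}

By \eqref{eqn:onesided}, in the natural filtration the coverage error bound is
never larger than the one in \eqref{eqn:nexcp}. If the base sets are formed by
thresholding a fixed score using past scores, the same comparison holds with the
scores in place of the data.

The fallback probability can be made small on every data sequence. Take
sequentially trained scores with values in $[0,1]$, and update a threshold by
$t_{k+1}=t_k+\eta(e_k-\alpha)$ from $t_1\in[0,1]$, as in
\citet{angelopoulos2023}. The threshold stays in $[-\eta,1+\eta]$, so equal
weights $1/n$ give $b\le(1+\eta)/(\eta n)$.

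\subsubsection{View from the hedging framework}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
The probabilities defining the set are nonnegative by the choice of $\tau$, and
they sum to one. The exclusion function is \eqref{eqn:hedge} with
$h_k=w_kr_k\One{k\le\tau}$. Since $\{k\le\tau\}\in\Fcal_{k-1}$, Theorem
\ref{thm:main} applies. Let $u=1-\sum_{k\le\tau}w_k$ be the fallback
probability. If $\tau<n$, one of the two conditions fails at $j=\tau+1$. This
gives $\alpha u<b+w_{\tau+1}$ or $(1-\alpha)u<b+w_{\tau+1}$.
\end{proof}

\subsection{Rebalancing toward the latest prediction set}
\label{sec:rebalance}

Mixing has a built-in tradeoff. Weights spread over all $n$ steps make full use
of the calibration data, but they usually select an outdated set. Weights on the
last few steps select a recent set, but they calibrate it with few points. To
avoid this tradeoff, we allow the analyst to \emph{sell} contracts. The position
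is built slowly over all $n$ steps, while old sets are continually exchanged for
new ones. An exchange is charged only when the observation falls where the two
sets differ, so it adds very little noise.

\subsubsection{Method and theory}

Fix an integer $M\in[n]$. Let $N=n+M$, $\lambda=N/n\le2$, and $u_k=1-k/n$.
Starting from holdings $H_0=0$ and cash $c_0=\alpha$, define
\begin{equation}
\label{eqn:recursion}
g_k=\frac{\lambda r_k-H_{k-1}}{N-k+1},\qquad H_k=H_{k-1}+g_k,\qquad
c_k=c_{k-1}-g_k(Z_k),\qquad k\in[n].
\end{equation}
Let $v_j=1/\big((N-j)(N-j+1)\big)$. The recursion says that $H_k/(N-k)$ has
increments $\lambda v_kr_k$. Since $\sum_{j\le k}v_j=1/(N-k)-1/N$, we obtain
\begin{equation}
\label{eqn:holdings}
H_k=\sum_{j\le k}p_{jk}\,r_j,\qquad p_{jk}=\lambda(N-k)v_j,\qquad
\sum_{j\le k}p_{jk}=\frac kn .
\end{equation}
Trading stops at time
\[
\tau=\min\big\{k\ge0:\ c_k<2/M\ \text{ or }\ c_k>u_k-2/M\big\},
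\]
which is at most $n$ because $u_n=0$. The \emph{rebalanced} set equals $\Ccal_j$
with probability $p_{j\tau}$ for each $j\le\tau$, equals $\varnothing$ with
probability $c_\tau$, and equals $\Ycal$ with probability $u_\tau-c_\tau$.

Its distance from $\Ccal_{n+1}$ depends on the stability and calibration of the
base procedure, and on the realized drift. With
$d_j=\mu_{n+1}(|r_j-r_{n+1}|)$, define
\[
A_1=M\sum_{j=1}^nv_jd_j,\qquad
A_2=\min\bigg\{n\sum_{j=1}^nv_jd_j^2,\ \sum_{j=1}^n\frac{d_j}{N-j+1}\bigg\},\qquad
A_3=\sum_{j=1}^n\frac{\delta_j}{N-j+1},
\]
and
\[
\rho=\mu_{n+1}(r_{n+1})-\alpha-\frac{W_n}{n},\qquad\text{where}\quad
W_k=\sum_{j\le k}\big(\mu_j(r_j)-e_j\big).
\]

\begin{theorem}
\label{thm:rebalance}
For every joint distribution and base procedure, the rebalanced set has the
following properties.
\begin{itemize}
\item[(a)] It satisfies \eqref{eqn:main} with $w_k=3/(N-k+1)$. Under martingale
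  drift, its coverage is exactly $1-\alpha$, conditional on $\Fcal_0$.
\item[(b)] $\dis(\Ccal,\Ccal_{n+1})\lesssim 1/M+\E\big[|\rho|+A_1+A_2+A_3\big]$.
\end{itemize}
\end{theorem}

The term $A_1$ is roughly the amount by which the base set changes over the last
$M$ steps. We always have
$\E|\rho|\le\E|\mu_{n+1}(r_{n+1})-\alpha|+1/(2\sqrt n)$. For a procedure that
calibrates itself on the data, however, the two parts of $\rho$ can cancel to
first order. This cancellation is what allows a rate faster than $n^{-1/2}$.

\subsubsection{View from the hedging framework}

\paragraph{Validity.}

The trades are $h_k=g_k\One{k\le\tau}$.

\begin{proof}[Proof of Theorem \ref{thm:rebalance}(a)]
Since $0\le H_{k-1}\le1$, the function $g_k$ takes values in
$[-1,2]/(N-k+1)\subseteq[-1/M,2/M]$. If $k<\tau$, it follows that
$0\le c_{k+1}\le u_k-1/M\le u_{k+1}$. Also $0\le c_0\le u_0$. Hence
$0\le c_\tau\le u_\tau$, and by \eqref{eqn:holdings} the rebalanced set is well
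defined. Its exclusion function is $\psi=c_\tau+H_\tau$, which is
\eqref{eqn:hedge}. Since $\{k\le\tau\}\in\Fcal_{k-1}$, Theorem \ref{thm:main}
applies.
\end{proof}

\paragraph{Efficiency.}

We split each trade as $g_j=r_j/n+f_j$. The first part builds the position, and
$f_j$ exchanges old sets for new ones. The key estimate shows that the noise
from these exchanges is governed by the last $M$ or so steps.

\begin{lemma}
\label{lem:noise}
Let $G_k=\sum_{j\le k}\big(\mu_j(f_j)-f_j(Z_j)\big)$. Then
$\E\max_{k\le n}|G_k|\le1/M+\E[16A_1+4A_3]$.
\end{lemma}

\begin{proof}
Let $D_j=r_j-r_{n+1}$ and $K_j=H_j-(j/n)r_{n+1}$. By \eqref{eqn:recursion},
$K_j-K_{j-1}=(\lambda D_j-K_{j-1})/(N-j+1)$. Expanding the squares gives the
pointwise identity
\[
(K_j-K_{j-1})^2+\frac{K_j^2}{N-j}=\frac{K_{j-1}^2}{N-j+1}+\lambda^2v_jD_j^2 .
\]
Since $K_0=0$, summing yields
$\sum_j(K_j-K_{j-1})^2\le\lambda^2\sum_jv_jD_j^2$. Now
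$f_j=K_j-K_{j-1}-D_j/n$ and $1/n^2\le\lambda^2v_j$, so
\[
\sum_jf_j^2\le4\lambda^2\sum_jv_jD_j^2\le16\sum_jv_j|D_j| .
\]
Integrating against $\mu_{n+1}$ gives $\sum_j\mu_{n+1}(f_j^2)\le16A_1/M$. Next,
\[
f_j=\Big(\frac{\lambda}{N-j+1}-\frac\lambda N\Big)r_j-\frac{H_{j-1}}{N-j+1},
\]
so $|f_j|\le2/(N-j+1)$. Hence
$\mu_j(f_j^2)\le\mu_{n+1}(f_j^2)+4\delta_j/(M(N-j+1))$. Each $f_j$ is determined
by $\Fcal_{j-1}$, so $G$ is a martingale, and Doob's inequality gives
\[
\E\max_k|G_k|\le2\Big(\E\sum_j\mu_j(f_j^2)\Big)^{1/2}
\le2\Big(\frac{\E[16A_1+4A_3]}{M}\Big)^{1/2}.
\]
The claim follows from $2\sqrt{xy}\le x+y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rebalance}(b)]
Write $\mu=\mu_{n+1}$, $r=r_{n+1}$, $\epsilon=\kappa/6$, and
$L_k=\sum_{j\le k}p_{jk}d_j$. By \eqref{eqn:holdings},
$\psi-r=(c_\tau-u_\tau r)+\sum_{j\le\tau}p_{j\tau}(r_j-r)$. Since
$0\le c_\tau\le u_\tau$,
\begin{equation}
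\label{eqn:dis}
\mu(|\psi-r|)\le u_\tau+L_\tau .
\end{equation}
The definition of $\tau$ also gives
\begin{equation}
\label{eqn:stop}
\kappa u_\tau\le|c_\tau-\alpha u_\tau|+2/M .
\end{equation}
We bound $L_k$ and $|c_k-\alpha u_k|$ simultaneously for all $k$.

\emph{Step 1: the lag.} We have $p_{jk}\le2(M+n-k)v_j$ and
$(n-k)\sum_{j\le k}v_j\le1$. By the Cauchy--Schwarz inequality,
\[
L_k\le2A_1+2\Big(u_k\cdot n\sum_jv_jd_j^2\Big)^{1/2}.
\]
We also have $p_{jk}\le2/(N-j+1)$, so $L_k\le2\sum_jd_j/(N-j+1)$. Whichever term
attains the minimum in $A_2$, it follows that
\begin{equation}
\label{eqn:lag}
L_k\le\epsilon u_k+2A_1+A_2/\epsilon .
\end{equation}

\emph{Step 2: the cash.} By the definitions of $W$ and $G$,
\[
\sum_{j\le k}g_j(Z_j)=\mu(H_k)+\sum_{j\le k}(\mu_j-\mu)(g_j)-\frac{W_k}n-G_k .
\]
Here $|\mu(H_k)-(k/n)\mu(r)|\le L_k$, and the sum on the right is at most $3A_3$
in absolute value. Now use $c_k-\alpha u_k=\alpha k/n-\sum_{j\le k}g_j(Z_j)$ and
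$\mu(r)=\alpha+\rho+W_n/n$ to get
\begin{equation}
\label{eqn:cash}
|c_k-\alpha u_k|\le|\rho|+L_k+3A_3+|G_k|+\frac1n\Big|W_k-\frac knW_n\Big| .
\end{equation}

\emph{Step 3: the last term.} Let
$B=\max_{0\le m\le n}(|W_n-W_{n-m}|-\epsilon m)\ge0$. Since
$W_k-(k/n)W_n=u_kW_n-(W_n-W_k)$,
\begin{equation}
\label{eqn:bridge}
\frac1n\Big|W_k-\frac knW_n\Big|\le2\epsilon u_k+\frac Bn+\frac{W_n^2}{4\epsilon n^2}.
\end{equation}
Conditionally on the past, each increment of the martingale $W$ lies in an
interval of length one. So $\E W_n^2\le n/4$, and the Azuma--Hoeffding
inequality gives, for $m\ge1$ and $t\ge0$,
\[
\PP{|W_n-W_{n-m}|>\epsilon m+t}\le2\exp(-2\epsilon^2m-4\epsilon t).
\]
Summing over $m$ and integrating over $t$ yields $\E B\le1/(4\epsilon^3)$.

\emph{Step 4: conclusion.} Insert \eqref{eqn:lag}--\eqref{eqn:bridge}, at
$k=\tau$, into \eqref{eqn:stop}. The terms in $u_\tau$ on the right add up to
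$3\epsilon u_\tau=\kappa u_\tau/2$, and can be moved to the left. Taking
expectations and using Lemma \ref{lem:noise}, we obtain
$\E u_\tau\lesssim1/M+\E[|\rho|+A_1+A_2+A_3]$. The result follows from
\eqref{eqn:dis} and \eqref{eqn:lag}.
\end{proof}

\section{Special case: split conformal prediction}
\label{sec:price}

We now ask how much split CP has to be changed in order to be valid under
martingale drift. In this section, the base sets $\Ccal_k$ are the split CP sets
\eqref{eqn:cp}.

\subsection{Method and theory}

By \emph{rebalanced CP} we mean the method of Section \ref{sec:rebalance} with
these base sets and $M=\lceil n^{2/3}\rceil$. It uses only comparisons between
scores, and needs no information about the drift.

\begin{theorem}
\label{thm:upper}
For $n\ge2$, rebalanced CP has the following properties.
\begin{itemize}
\item[(a)] Under martingale drift, its coverage is exactly $1-\alpha$.
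\item[(b)] If $S_1,\dots,S_{n+1}$ are exchangeable and almost surely distinct,
  then
  \[
  \dis(\Ccal,\Ccal_{n+1})\lesssim n^{-2/3}.
  \]
\item[(c)] For any joint distribution such that the score almost surely has no
  atoms under $\mu_1$,
  \[
  \dis(\Ccal,\Ccal_{n+1})\lesssim(n^{-1/2}+\bar\delta)\log n,\qquad
  \text{where}\quad\bar\delta=\max_{k\le n+1}\E\,\dtv(\mu_k,\mu_1).
  \]
\end{itemize}
\end{theorem}

To interpret part (b), suppose the scores are i.i.d.\ with continuous
distribution function $F$. Rebalanced CP returns $\{y:s(x,y)\le\hat q\}$ for a
random $\hat q\in[-\infty,\infty]$, and part (b) says that
$\E|F(\hat q)-F(q_n)|\lesssim n^{-2/3}$. Consequently
\[
\sqrt n\,\big(F(\hat q)-(1-\alpha)\big)\ \Rightarrow\ N\big(0,\alpha(1-\alpha)\big),
\]
with the same variance as split CP. Part (c) shows that the method stays close
to split CP when the realized drift is small.

The rate in part (b) is optimal, even among conservative methods that are
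tailored to a known distribution.

\begin{theorem}
\label{thm:lower}
There are constants $c_\alpha>0$ and $n_\alpha$ with the following property. Let
$n\ge n_\alpha$, and let $P$ be a distribution on $\Zcal$ under which the score
has no atoms. If a method $\Ccal$ has miscoverage at most $\alpha$ under every
c.i.d.\ distribution, then for i.i.d.\ data from $P$,
\[
\dis(\Ccal,\Ccal_{n+1})\ge c_\alpha\,n^{-2/3}.
\]
\end{theorem}

The exponent has a simple explanation. Over the last $m$ steps, the conformal
threshold moves across a region of probability about $\sqrt m/n$. About
$m\cdot\sqrt m/n$ of those observations fall in the region. When $m=n^{2/3}$,
this count is of order one. A martingale drift can then place extra mass just
beyond the final threshold without being reliably detected.

\subsection{Proof of Theorem \ref{thm:upper}}

Both proofs use the following notation. For i.i.d.\ scores with continuous
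distribution function $F$, the variables $U_i=1-F(S_i)$ are uniform. Let
$\theta_j$ be the $\ell_j$th smallest of $U_1,\dots,U_j$, with $\theta_j=0$ if
$\ell_j=0$. On this scale, $r_{j+1}$ is the indicator of $[0,\theta_j)$. Let
$W_j^*=\sum_{i\le j}(\alpha-\One{U_i<\alpha})$. The next lemma is a mean-square
form of the Bahadur representation \citep{duttweiler1973}. We include a short
proof in Appendix \ref{app:bahadur}.

\begin{lemma}
\label{lem:bahadur}
For all $j\ge1$, we have $\|\theta_j-\alpha-W_j^*/j\|_{L^2}\lesssim j^{-3/4}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Part (a) is Theorem \ref{thm:rebalance}(a), and part (c) is proved in Appendix
\ref{app:drift}. In part (b), the disagreement probability depends only on the
distribution of the ranks of the scores, which is uniform. We may therefore
assume that the scores are i.i.d.\ and continuous, and use their natural
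filtration. Then $A_3=0$ and $d_j=|\theta_{j-1}-\theta_n|$.

The difference $W_n-W_n^*$ is a sum of martingale differences with conditional
variances at most $|\theta_{j-1}-\alpha|$. By Lemma \ref{lem:bahadur},
$\E|\theta_{j-1}-\alpha|\lesssim j^{-1/2}$, so
$\|W_n-W_n^*\|_{L^2}\lesssim n^{1/4}$. Since $\rho=\theta_n-\alpha-W_n/n$, a
second use of the lemma gives $\E|\rho|\lesssim n^{-3/4}$.

Next, $\Var(W_i^*/i-W_n^*/n)=\alpha(1-\alpha)(1/i-1/n)$. By Lemma
\ref{lem:bahadur} for $j\ge2$, and trivially for $j=1$,
\[
\|d_j\|_{L^2}\lesssim\sqrt{\frac{n-j+1}{nj}}+j^{-3/4}\lesssim\sqrt{\frac{N-j}{nj}} .
\]
The last step uses $N-j\ge n/2$ when $j\le n/2$, and $N-j\ge n^{2/3}$ otherwise.
Using $v_j\le(N-j)^{-2}$ and splitting the sums at $n/2$,
\[
\E A_1\lesssim\frac M{\sqrt n}\sum_{j=1}^n\frac1{j^{1/2}(N-j)^{3/2}}\lesssim\frac{\sqrt M}n,
\qquad
\E A_2\lesssim\sum_{j=1}^n\frac1{j(N-j)}\lesssim\frac{\log n}n .
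\]
Theorem \ref{thm:rebalance}(b) now gives
$\dis(\Ccal,\Ccal_{n+1})\lesssim1/M+\sqrt M/n+n^{-3/4}\lesssim n^{-2/3}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

\begin{proof}
All expectations refer to i.i.d.\ data from $P$, with the natural filtration. We
will construct a likelihood ratio $R\in[0,2]$ such that $R\cdot P^{n+1}$ is
c.i.d.\ and
\begin{equation}
\label{eqn:gain}
\E\big[R\,\One{U_{n+1}<\theta_n}\big]\ge\alpha+2c_\alpha n^{-2/3}.
\end{equation}
This suffices. Validity gives $\E[R\,\psi(Z_{n+1})]\le\alpha$, and subtracting
gives $2\,\dis(\Ccal,\Ccal_{n+1})\ge2c_\alpha n^{-2/3}$.

\emph{Step 1: construction.} Let $m=\lceil n^{2/3}\rceil$ and $n_0=n-m$. Let $t$
be the point of $[1/m,1-1/m]$ closest to $\theta_{n_0}$, and let
$I=(t-1/m,\,t+1/m)$. Define $\phi(u)=1$ if $|u-t|<1/(2m)$, $\phi(u)=-1$
elsewhere on $I$, and $\phi(u)=0$ off $I$. Then $\int_0^1\phi=0$, and
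\[
\int_0^u\phi=\frac1m\,\Lambda\big(m(u-t)\big),
\]
where $\Lambda$ is a fixed, nonconstant, $1$-Lipschitz function with
$|\Lambda|\le1/2$.

Let $E$ be the event that none of $U_{n_0+1},\dots,U_n$ falls in $I$. It is
independent of $\Fcal_{n_0}$, and has probability $(1-2/m)^m\to e^{-2}$. Put
$T=m(\theta_n-t)$, and define
\[
V=\mathbf 1_E\cdot\big(\Lambda(T)-\E[\Lambda(T)\mid\Fcal_{n_0},E]\big),\qquad
V_k=\E[V\mid\Fcal_k],
\]
\[
R=1+\sum_{k=n_0+1}^{n+1}V_{k-1}\,\phi(U_k).
\]
We have $|V_k|\le1$, $V_{n_0}=0$, and $V_n=V$. If $U_j\in I$ for some
$n_0<j\le n$, then $V_k=0$ for all $k\ge j$. So at most one term in the sum is
nonzero, and $R\in[0,2]$. The terms are martingale differences, so $\E R=1$.

\emph{Step 2: the new distribution is c.i.d.} Fix $k\in[n]$ and a bounded random
function $f$ on $\Zcal$ that is determined by $\Fcal_{k-1}$. We must show that
$\E[Rf(Z_k)]=\E[Rf(Z_{n+1})]$. Subtracting $P(f)$ from $f$ changes both sides
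equally, so assume $P(f)=0$. Let $\tilde f=\int f(z)\,\phi(1-F(s(z)))\,dP(z)$.
Then
\[
\E[Rf(Z_{n+1})]=\E[V\tilde f],\qquad
\E[Rf(Z_k)]=\One{k>n_0}\,\E[V_{k-1}\tilde f].
\]
If $k>n_0$, then $\tilde f$ is $\Fcal_{k-1}$-measurable, and the two agree. If
$k\le n_0$, then $\tilde f$ is $\Fcal_{n_0}$-measurable, and both vanish because
$V_{n_0}=0$.

\emph{Step 3: the miscoverage of split CP.} Integrating out $U_{n+1}$,
\begin{equation}
\label{eqn:three}
\E\big[R\,\One{U_{n+1}<\theta_n}\big]
=\E\theta_n+\sum_{k=n_0+1}^n\E\big[V_{k-1}\phi(U_k)\theta_n\big]+\frac1m\E[V\Lambda(T)].
\end{equation}
The first term is $\ell_n/(n+1)\ge\alpha-1/n$. For the $k$th term of the sum,
let $\theta'\le\theta''$ be the order statistics of ranks $\ell_n-1$ and
$\ell_n$ among $(U_i)_{i\in[n]\setminus\{k\}}$. Then
$\theta'\le\theta_n\le\theta''$ and $\E[\theta''-\theta']=1/n$. Given the other
observations, $\phi(U_k)$ has mean zero and mean absolute value $2/m$. Hence
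\[
\big|\E[V_{k-1}\phi(U_k)\theta_n]\big|
=\big|\E[V_{k-1}\phi(U_k)(\theta_n-\theta')]\big|\le\frac2{mn},
\]
and the sum in \eqref{eqn:three} is at least $-2/n$.

\emph{Step 4: the main term.} By the definition of $V$,
\[
\E[V\Lambda(T)]=\mathbb{P}(E)\cdot\E\,\Var\big(\Lambda(T)\mid\Fcal_{n_0},E\big).
\]
Let $T^*=(m/n)(W_n^*-W_{n_0}^*)$. We have $t=\theta_{n_0}$ with probability
tending to one, so by Lemma \ref{lem:bahadur},
\[
T-T^*=-\frac{m^2}{n\,n_0}W_{n_0}^*+O_P(mn^{-3/4})=o_P(1).
\]
This remains true conditional on $E$, as $\mathbb{P}(E)$ is bounded away from
zero. Since $\Lambda$ is bounded and Lipschitz, replacing $T$ by $T^*$ changes
the expected conditional variance by $o(1)$.

Given $\Fcal_{n_0}$ and $E$, the indicators $\One{U_i<\alpha}$ for $n_0<i\le n$
are i.i.d., with mean $\alpha+O(1/m)$ uniformly in $t$. Thus $T^*$ has
conditional mean $O(m/n)\to0$. Since $m^3/n^2\to1$, its conditional variance
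tends to $\alpha(1-\alpha)$. By the central limit theorem,
\[
\E[V\Lambda(T)]\to e^{-2}\,\Var\,\Lambda(\zeta)>0,\qquad
\zeta\sim N\big(0,\alpha(1-\alpha)\big).
\]
Substituting into \eqref{eqn:three} proves \eqref{eqn:gain} for large $n$. All
quantities in Steps 3 and 4 are functions of the uniform variables $U_i$, so the
constants do not depend on $P$.
\end{proof}

\section{Extension of the hedging framework: feedback}
\label{sec:feedback}

Predictable drift is also harmless when the analyst knows it. An important case
is feedback covariate shift \citep{fannjiang2022,prinster2024}, in which an
adaptive policy selects each feature. Suppose that, given $\Fcal_{k-1}$,
\[
X_k\sim\pi_k^*,\qquad Y_k\mid X_k\sim Q_k(\cdot\mid X_k),\qquad k\in[n+1].
\]
Here $\pi_k^*$ is a density with respect to a $\sigma$-finite measure $\nu$, and
both $\pi_k^*$ and the kernel $Q_k$ are determined by $\Fcal_{k-1}$. The policy
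is unrestricted. The kernels are unknown, and we assume only that
\begin{equation}
\label{eqn:kernel}
\E[Q_{n+1}(A\mid x)\mid\Fcal_{k-1}]=Q_k(A\mid x)\qquad
\text{for all $k$, $x$, and measurable $A$}.
\end{equation}
The usual model, in which the kernel is constant, is a special case.

For that model, \citet{barber2025} point to two difficulties with generalized
weighted CP. Its weights are sums over all permutations, and its robustness to
inexact likelihood ratios remains to be developed. Hedging gives an alternative
method that addresses both.

\subsection{Method and theory}

Let $\pi_k$ be a density, determined by $\Fcal_{k-1}$, that the analyst uses in
place of $\pi_k^*$. Take any base procedure. Let $\tau$ be the first $k\ge0$
with $\sum_{j\le k}e_j\ge\lfloor\alpha n\rfloor$, or $\tau=n$ if there is none.
Use the exclusion function
\begin{equation}
\label{eqn:feedback}
\psi(x,y)=\min\bigg\{1,\ \frac1n\sum_{k\le\tau}\frac{\pi_k(x)}{\pi_{n+1}(x)}\,r_k(x,y)\bigg\},
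\end{equation}
with $\psi=0$ where $\pi_{n+1}=0$. At a test feature, this needs the $n$ past
base sets and the values of the $n+1$ logged densities. The policy is never run
on a history that did not occur.

\begin{theorem}
\label{thm:feedback}
Assume \eqref{eqn:kernel}, and let $\varepsilon_k=\E\,\dtv(\pi_k,\pi_k^*)$. The
set defined by \eqref{eqn:feedback} satisfies
\[
\PP{\miss}\le\alpha+\varepsilon_{n+1}+\frac1n\sum_{k=1}^n\varepsilon_k .
\]
If $\pi_k=\pi_k^*$ for all $k$, then its coverage is at least $1-\alpha$, and
\[
\dis(\Ccal,\Ccal_{n+1})\le\E\bigg[\frac{b_++1}{\alpha n}
+\frac1n\sum_{k=1}^n\big(2\,\dtv(\pi_k,\pi_{n+1})+d_k\big)\bigg],
\]
where $b_+=\max_{0\le k\le n}\sum_{j\le k}(e_j-\alpha)$.
\end{theorem}

Validity needs no overlap or stability condition. The set is close to
$\Ccal_{n+1}$ when the base procedure keeps its running error rate near
$\alpha$, and neither it nor the policy changes much over the last $n$ steps.
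Earlier data can be placed in $\Fcal_0$ and still used for training.

\subsection{View from the hedging framework}

The analyst pays $e_k/n$ at time $k$, as in Section \ref{sec:mix}. The payoff of
the contract is now multiplied by the density ratio $\pi_k/\pi_{n+1}$.

\begin{proof}[Proof of Theorem \ref{thm:feedback}]
Let $\omega_k(dx,dy)=\nu(dx)\,Q_k(dy\mid x)$. By \eqref{eqn:kernel}, Fubini's
theorem, and a monotone class argument,
$\E\,\omega_{n+1}(f)=\E\,\omega_k(f)$ for every $f\ge0$ determined by
$\Fcal_{k-1}$. Apply this to $f=\One{k\le\tau}\pi_kr_k$ to get
\begin{align*}
\PP{\miss}&\le\varepsilon_{n+1}+\E\,\omega_{n+1}(\pi_{n+1}\psi)\\
&\le\varepsilon_{n+1}+\frac1n\sum_{k=1}^n\E\big[\One{k\le\tau}\,\omega_k(\pi_kr_k)\big]\\
&\le\varepsilon_{n+1}+\frac1n\sum_{k=1}^n\Big(\varepsilon_k+\E\big[\One{k\le\tau}\,e_k\big]\Big).
\end{align*}
The first claim follows because $\sum_{k\le\tau}e_k\le\alpha n$.

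For the second claim, truncating at one can only bring $\psi$ closer to
$r_{n+1}$. Thus
\[
\mu_{n+1}(|\psi-r_{n+1}|)\le1-\frac\tau n
+\frac1n\sum_{k=1}^n\omega_{n+1}\big(|\pi_kr_k-\pi_{n+1}r_{n+1}|\big).
\]
The $k$th summand is at most $2\,\dtv(\pi_k,\pi_{n+1})+d_k$. If $\tau<n$, then
$\alpha n-1<\sum_{k\le\tau}e_k\le\alpha\tau+b_+$, and so
$1-\tau/n\le(b_++1)/(\alpha n)$.
\end{proof}

\section{Discussion}

Exact distribution-free prediction does not require a model for the ordering of
the data. It is enough that each observation, at the time it arrives, has the
same conditional distribution as the test point. Under this condition the exactly
valid methods are the hedged ones, and the closest of them to split CP differs
from it with probability of order $n^{-2/3}$. Realized drift can make a hedged
set less informative, but only predictable drift can change its marginal
coverage.

These results have limits. Coverage is an average over the recent drift, and it
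need not hold conditional on the path that the drift took (Remark
\ref{rmk:conditional}). A systematic trend is predictable, and it is paid for in
\eqref{eqn:main}. Our sets are randomized and are trivial with positive
probability, so our efficiency results concern disagreement and convergence in
distribution rather than expected length. Finally, hedging complements the
framework of \citet{barber2025} and does not contain it. Conditioning on the
unordered data can handle a highly unstable algorithm that is refitted with the
test point, whereas our guarantee of staying close to $\Ccal_{n+1}$ relies on
stability.

Several questions remain. We do not know whether one p-value, exactly uniform
under martingale drift, can match the conformal p-value at rate $n^{-2/3}$ for
all $\alpha$ at once. The window length $n$ is fixed in advance here, and it
would be useful to know how far it can adapt to drift within the window without
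losing exactness. It would also be natural to combine rebalancing with the
density ratios of Section \ref{sec:feedback}, and to find the optimal rate under
feedback.

\appendix

\section{Additional proofs}

\subsection{Proof of Lemma \ref{lem:bahadur}}
\label{app:bahadur}

Write $\theta=\theta_j$ and $\ell=\ell_j$. We may assume $\ell\ge1$, since
otherwise $j<1/\alpha$ and the claim holds by enlarging the constant. We have
$|\ell/j-\alpha|\le1/j$, so the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality
gives $\E(\theta-\alpha)^4\lesssim j^{-2}$. Let $J=\#\{i\le j:U_i<\alpha\}$. The
quantity to be bounded is $\beta=\theta-2\alpha+J/j$.

Condition on $\theta$. If $\theta>\alpha$, then $J$ is binomial with parameters
$\ell-1$ and $\alpha/\theta$, and so
\[
\E[\beta\mid\theta]=\frac{(\theta-\alpha)^2}{\theta}+O(1/j),\qquad
\Var(\beta\mid\theta)\le\frac{\theta-\alpha}{\alpha j}.
\]
If $\theta<\alpha$, then $j-J$ is binomial with parameters $j-\ell$ and
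$(1-\alpha)/(1-\theta)$, and so
\[
\E[\beta\mid\theta]=-\frac{(\theta-\alpha)^2}{1-\theta}+O(1/j),\qquad
\Var(\beta\mid\theta)\le\frac{\alpha-\theta}{(1-\alpha)j}.
\]
Therefore
$\E\beta^2\lesssim\E(\theta-\alpha)^4+j^{-2}+j^{-1}\E|\theta-\alpha|\lesssim j^{-3/2}$.
\qed

\subsection{Proof of Theorem \ref{thm:upper}(c)}
\label{app:drift}

Using fresh randomness at each step, maximally couple $Z_k\sim\mu_k$ with a draw
$Z_k'\sim\mu_1$, conditionally on the past. Then the $Z_k'$ are i.i.d.\ from
$\mu_1$ given $\Fcal_0$, and $\PP{Z_k'\ne Z_k}\le\bar\delta$.

Let $F$ be the distribution function of the score under $\mu_1$. Let $\Gamma_k$
be the sup-norm distance between $F$ and the empirical distribution function of
$S_1,\dots,S_k$. By the coupling and the DKW inequality,
$\E\Gamma_k\lesssim k^{-1/2}+\bar\delta$. If $\ell_k\ge1$, then fewer than
$\ell_k$ of these scores exceed $q_k$, and at least $\ell_k$ of them are greater
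than or equal to $q_k$. Since $F$ is continuous, it follows that
$|1-F(q_k)-\ell_k/k|\le\Gamma_k$. This also holds when $\ell_k=0$. Passing from
$\mu_1$ to $\mu_{n+1}$ costs at most $\bar\delta$ in expectation, so
\[
\E|\mu_{n+1}(r_j)-\alpha|\lesssim j^{-1/2}+\bar\delta,\qquad j\in[n+1],
\]
where the case $j=1$ is trivial.

Any two of the base sets are nested, so
$d_j=|\mu_{n+1}(r_j)-\mu_{n+1}(r_{n+1})|$, and
$\E d_j\lesssim j^{-1/2}+\bar\delta$. Also $\E\delta_j\le2\bar\delta$,
$\E|W_n|\le\sqrt n$, and $M\sum_jv_j\le1$. Splitting the sums at $n/2$, we find
\[
\E\big[|\rho|+A_1\big]\lesssim n^{-1/2}+\bar\delta,\qquad
\E[A_2+A_3]\lesssim\sum_{j=1}^n\frac{j^{-1/2}+\bar\delta}{N-j+1}
\lesssim(n^{-1/2}+\bar\delta)\log n .
\]
Theorem \ref{thm:rebalance}(b) completes the proof. \qed

\end{document}
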